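\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newenvironment{claimproof}
  {\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\blacksquare$}}
  {\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ndeg}{\overline{\deg}}

\title{The robust Corr\'adi--Hajnal Theorem via switchings}
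\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph on $n\in3\N$ vertices with minimum degree at least $2n/3$. Allen, B\"ottcher, Corsten, Davies, Jenssen, Morris, Roberts and Skokan proved that if each edge of $G$ is retained independently with probability $p\ge C(\log n)^{1/3}n^{-2/3}$, then with high probability a triangle factor survives. We give a short proof of this theorem. Like Pham, Sah, Sawhney and Simkin, we find a spread distribution on the triangle factors of $G$ and then apply two general results on thresholds. Our distribution is found by elementary means: after discarding some edges and greedily removing a few triangles, we take a uniformly random factor, and we analyse it by double counting. The argument needs no regularity lemma, absorption or entropy, and it does not assume the Corr\'adi--Hajnal Theorem.
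\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{triangle factor} of a graph is a set of triangles whose vertex sets partition the vertex set of the graph. Two classical theorems say when such a factor can be found. The first is about dense graphs.

\begin{thm}[Corr\'adi, Hajnal~\cite{CH}]\label{thm:CH}
If $n\in3\N$, then every graph on $n$ vertices with minimum degree at least $2n/3$ has a triangle factor.
\end{thm}

The second is about random graphs. Johansson, Kahn and Vu~\cite{JKV} showed that triangle factors appear in $G(n,p)$ when $p$ reaches the order $(\log n)^{1/3}n^{-2/3}$. Allen, B\"ottcher, Corsten, Davies, Jenssen, Morris, Roberts and Skokan~\cite{ABC} united the two results. Write $G_p$ for the random spanning subgraph of $G$ which retains each edge independently with probability $p$, and write \emph{whp} for `with probability tending to $1$ as $n\to\infty$'.

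\begin{thm}[main result; Allen et al.~\cite{ABC}]\label{thm:main}
There is a constant $C$ with the following property. Let $n\in3\N$, let $G$ be a graph on $n$ vertices with $\delta(G)\ge 2n/3$, and let $p\ge C(\log n)^{1/3}n^{-2/3}$. Then whp $G_p$ contains a triangle factor.
\end{thm}

The proof in~\cite{ABC} handles super-regular triples by a long entropy argument. It reduces the theorem to that setting using the regularity lemma, a stability theorem for fractional clique factors and an analysis of extremal cases. The simplest proof we know of is due to Pham, Sah, Sawhney and Simkin~\cite{PSSS}, and covers cliques of every size. They observed that, by theorems of Frankston, Kahn, Narayanan and Park~\cite{FKNP} and of Riordan~\cite{Riordan}, it is enough to find a well \emph{spread} distribution on the triangle factors of $G$. They construct one for super-regular tuples, and then carry out a reduction with the same three ingredients as in~\cite{ABC}.

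In this paper we keep their first step and replace the construction. The two theorems just mentioned, neither of which concerns minimum degrees, are the only results we quote. Our main tool is a Switching Lemma which shows, by double counting, that a \emph{uniformly} random triangle factor is spread. It applies directly to $G$ unless $G$ has an almost independent set of about $n/3$ vertices, and in that case it applies after a greedy clean-up. The regularity lemma, the super-regular case and the fractional stability theorem are therefore not needed. Nor is Theorem~\ref{thm:CH}, which for large $n$ comes out of the proof. We also recover a counting result of~\cite{PSSS}.

\begin{cor}\label{cor:count}
There is $c>0$ such that, for all large $n\in3\N$, every graph on $n$ vertices with minimum degree at least $2n/3$ has at least $(cn)^{2n/3}$ triangle factors.
\end{cor}

\paragraph{Related work: robustness.}
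The model for Theorem~\ref{thm:main} is the robust form of Dirac's theorem due to Krivelevich, Lee and Sudakov~\cite{KLS}. Kelly, M\"uyesser and Pokrovskiy~\cite{KMP} gave a short construction of spread factors without regularity. It uses Theorem~\ref{thm:CH} inside random clusters, and it needs the stronger hypothesis $\delta(G)\ge(2/3+\alpha)n$ for a fixed $\alpha>0$.

\paragraph{Related work: switchings.}
Several ingredients of our proof have a history. Shifting vertices along a path in an auxiliary digraph is the basic move in Kierstead and Kostochka's proof~\cite{KK} of the Hajnal--Szemer\'edi Theorem (see DeBiasio~\cite{DeB} for a recent short proof along different lines). Both~\cite{JKV} and~\cite{ABC} compare numbers of partial factors by exchanging a covered vertex with an uncovered one. Glock, Gould, Joos, K\"uhn and Osthus~\cite{GGJKO} and Granet and Joos~\cite{GJ} used switchings to estimate edge probabilities in uniformly random perfect matchings. Passing from a complete graph to a given graph in steps of bounded cost is familiar from approximate counting~\cite{JSV}. Our clean-up in Section~\ref{sec:sparse} follows the pattern of the extremal analysis in~\cite[Section~9]{ABC}. As far as we know, the Switching Lemma and the count of non-neighbours in Section~\ref{sec:nosparse} are new.

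\paragraph{Organisation.}
Section~\ref{sec:prelim} fixes notation and states the two quoted theorems. In Section~\ref{sec:overview} we state the Switching Lemma and two propositions, and derive Theorem~\ref{thm:main} from them. The lemma is proved in Section~\ref{sec:switch} and the propositions in Section~\ref{sec:cases}. Section~\ref{sec:conclude} contains some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\paragraph{Graphs:}
Throughout, $n=3m$ and $G$ is a graph on a set $V$ of $n$ vertices. We identify a triangle with its vertex set, and `factor' always means triangle factor. Every vertex counts as a non-neighbour of itself, so $\delta(G)\ge2m$ says exactly that each vertex has at most $m$ non-neighbours. We write $\ndeg(v;P)$ for the number of non-neighbours of $v$ in a set $P$. For $P,Q\subseteq V$, not necessarily disjoint, $e(P,Q)$ is the number of adjacent pairs in $P\times Q$.

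\paragraph{Sequences:}
In place of a hierarchy of constants we use sequences of graphs with $n\to\infty$. We suppress the index and pass to subsequences freely. For instance, we may assume that a given set of vertices has size either $o(n)$ or $\Omega(n)$. Asymptotic estimates are uniform over the vertices, factors and random choices under discussion. \emph{Almost all} means all but $o(n)$. Two sets $P,Q$ are \emph{joined} if $e(P,Q)=|P||Q|-o(n^2)$. By averaging, almost all vertices of $P$ then have $o(n)$ non-neighbours in $Q$.

\paragraph{Sparse sets:}
A set $X\subseteq V$ is \emph{sparse} if $|X|=m+o(n)$ and $e(X,X)=o(n^2)$. We call $G$ \emph{minimal} if $\delta(G)\ge 2m$ and every edge has an endpoint of degree exactly $2m$.

\begin{obs}\label{obs:sparse}
In a sequence of minimal graphs, a set $X$ of size $m+o(n)$ is sparse if and only if it is joined to $V\setminus X$.
\end{obs}

\begin{proof}
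If $X$ is sparse, then $e(X,V\setminus X)\ge 2m|X|-o(n^2)$, so $X$ is joined to $V\setminus X$. Conversely, if $X$ is joined to $V\setminus X$, then almost all vertices of $X$ of degree $2m$ have $o(n)$ neighbours in $X$. Every edge has an endpoint of degree $2m$, so $X$ is sparse.
\end{proof}

\subsection{Spread distributions}

A random set $M$ is \emph{$q$-spread} if $\PP[S\subseteq M]\le q^{|S|}$ for every set $S$. We regard a factor as a set of triangles.

\begin{lemma}\label{lem:greedy}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose $M$ is built in steps which each add at most one element, and that, whatever happened earlier, step $i$ adds $T$ with probability at most $q_i(T)$. If $\sum_iq_i(T)\le q$ for every $T$, then $M$ is $q$-spread.
\item If $M$ is $q$-spread, and $M'$ is $q'$-spread conditioned on each value of $M$, then $M\cup M'$ is $(q+q')$-spread.
\end{enumerate}
\end{lemma}

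\begin{proof}
For (i), sum the bound $\prod_{T\in S}q_{\sigma(T)}(T)$ over all ways $\sigma$ of assigning the elements of $S$ to distinct steps. For (ii), sum the bound $q^{|R|}(q')^{|S\setminus R|}$ over all $R\subseteq S$.
\end{proof}

We quote the next theorem in the form given in~\cite[Theorem~1.2]{PSSS}.

\begin{thm}[Frankston, Kahn, Narayanan, Park~{\cite[Theorem~1.6]{FKNP}}]\label{thm:FKNP}
There is a constant $\kappa$ with the following property. Let $\mathcal H$ be a family of subsets of a finite set $Z$, and suppose that some random member of $\mathcal H$ is $q$-spread. Keep each element of $Z$ independently with probability at least $\min\{\kappa q\log|Z|,1\}$. Then the set of kept elements contains a member of $\mathcal H$ with probability tending to $1$ as $|Z|\to\infty$.
\end{thm}

Let $H_3(n,\pi)$ be the random set of triples from $V$ that contains each triple independently with probability $\pi$.

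\begin{thm}[Riordan~{\cite[Section~4]{Riordan}}]\label{thm:Riordan}
There is $\eps_0>0$ such that, for $p\le n^{-2/3+\eps_0}$, one can couple $G(n,p)$ with $H_3(n,p^3/5)$ so that whp every triple of $H_3(n,p^3/5)$ is a triangle of $G(n,p)$.
\end{thm}

\section{The spread theorem and an overview of its proof}\label{sec:overview}

Our task is to prove the following statement, which was first obtained in~\cite{PSSS}.

\begin{thm}[spread theorem]\label{thm:spread}
There is a constant $C_0$ such that every graph $G$ on $n\ge C_0$ vertices, with $n\in3\N$ and $\delta(G)\ge2n/3$, has a $(C_0/n^2)$-spread random triangle factor.
\end{thm}

Such a distribution gives each factor probability at most $(C_0/n^2)^{n/3}$, so Corollary~\ref{cor:count} follows. The main result is deduced as in~\cite{PSSS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C=(15\kappa C_0)^{1/3}$. By monotonicity we may assume that $p=C(\log n)^{1/3}n^{-2/3}$, so that $p^3/5\ge\kappa C_0n^{-2}\log\binom n3$. By Theorems~\ref{thm:spread} and~\ref{thm:FKNP}, whp $H_3(n,p^3/5)$ contains a factor of $G$. Under the coupling of Theorem~\ref{thm:Riordan}, whp the triangles of this factor also lie in $G(n,p)$. They then lie in $G\cap G(n,p)$, which is distributed as $G_p$.
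\end{proof}

To prove Theorem~\ref{thm:spread} we compare $G$ with a larger graph whose factors are easy to count. Call a graph $K$ on $V$ a \emph{template} if it has a factor and $V$ splits into at most three classes such that every permutation fixing each class is an automorphism of $K$. The complete graph is an example.

Let $G$ be a spanning subgraph of $K$, and let $F$ be a factor of $K$. The \emph{partners} of a vertex $u$ are the other two vertices of its triangle in $F$. Define a digraph $D_F$ on $V$, with loops allowed, by
\[
v\to u\quad\Longleftrightarrow\quad\text{$v$ is adjacent in $G$ to both partners of $u$.}
\]
Thus an arc $v\to u$ means that $v$ could take the place of $u$. We write $N^+_F(v)$ for the out-neighbourhood of $v$. A set of vertices is \emph{$\eps$-closed} if at most $\eps n^2$ arcs leave it.

\begin{lemma}[Switching Lemma]\label{lem:switch}
For every $0<\eps<1$ there is $C_1$ such that the following holds for $n\ge C_1$. Let $G$ be a spanning subgraph of an $n$-vertex template $K$, and suppose that
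\begin{enumerate}[label=\textup{($*$)}]
\item for every factor $F$ of $K$, every triangle $a_1a_2a_3\in F$ and all $\eps$-closed sets $B_1,B_2,B_3$ with $B_i\supseteq N_F^+(a_i)$, at least $\eps n^3$ triples in $B_1\times B_2\times B_3$ form triangles of $G$.
\end{enumerate}
Then $G$ has a factor, and a uniformly random factor of $G$ is $(C_1/n^2)$-spread.
\end{lemma}

Here is the idea. To remove a triangle $T$ from a factor, let each of its vertices displace another vertex, which displaces another, and so on, until the three vertices displaced last form a triangle. Condition $(*)$ gives $\Omega(n^\ell)$ ways to do this with $\ell$ displacements, for some bounded $\ell$. There are only $O(n^{\ell-2})$ ways to undo it, because the last three vertices form one of the $n/3$ triangles of the new factor. So prescribing $T$ costs a factor of order $n^{-2}$. This gives spreadness for small sets of triangles. It also lets us convert factors of $K$ into factors of $G$ one vertex at a time, at a constant cost per vertex. Hence $G$ has many factors, which gives spreadness for large sets.

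We apply the lemma in two situations.

\begin{prop}[no sparse set]\label{prop:nosparse}
Consider a sequence of minimal graphs $G$ in which no subsequence has a sparse set. Along some subsequence, $G$ has an $O(n^{-2})$-spread random factor.
\end{prop}

\begin{prop}[at least one sparse set]\label{prop:sparse}
The same conclusion holds for every sequence of minimal graphs which has a sparse set.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
If the theorem is false, then for each $j\in\N$ there is a graph on $n\ge j$ vertices which satisfies the hypotheses but has no $(j/n^2)$-spread random factor. By deleting edges we may take these graphs to be minimal. If some subsequence has a sparse set, this contradicts Proposition~\ref{prop:sparse}. Otherwise it contradicts Proposition~\ref{prop:nosparse}.
\end{proof}

\section{Proof of the Switching Lemma}\label{sec:switch}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
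Let $n$ be large and put
\[
L=\lceil2/\eps\rceil,\qquad c=(\eps/2)^{3L+1},\qquad\gamma=c/(10L^4),\qquad\Lambda=2L^3/c .
\]
Fix an ordering $v_1,\dots,v_n$ of $V$.

Let $F$ be a factor of $K$ and let $T=a_1a_2a_3\in F$, with its vertices listed in this ordering. A \emph{route} at $T$ consists of three walks in $D_F$, each of length between $1$ and $L$, which start at $a_1,a_2,a_3$ and whose last vertices $z_1,z_2,z_3$ form a triangle of $G$. A walk or route of total length $\ell$ has \emph{weight} $n^{-\ell}$. A route is a \emph{switching} if its $\ell$ non-initial vertices lie in $\ell$ different triangles of $F\setminus\{T\}$. It \emph{avoids} a set $S\subseteq F$ if none of these triangles belongs to $S$.

To perform a switching, put $v$ in the place of $u$ for every arc $v\to u$ of the three walks, and replace $T$ by $z_1z_2z_3$. The result $F'$ is a partition of $V$ into triples, and
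\begin{equation}\label{eq:partners}
\text{any two partners in $F'$ are adjacent in $G$ or were partners in $F\setminus\{T\}$.}
\end{equation}
In particular, $F'$ is a factor of $K$.

\begin{claim}\label{clm:forward}
If $S\subseteq F\setminus\{T\}$ and $|S|\le\gamma n$, then the switchings at $T$ which avoid $S$ have total weight at least $c$.
\end{claim}

\begin{claimproof}
For $i\in\{1,2,3\}$ we grow a set, starting from $B^{(1)}=N_F^+(a_i)$. If $B^{(j)}$ is not $\eps$-closed, obtain $B^{(j+1)}$ by adding every vertex with at least $\eps n/2$ in-neighbours in $B^{(j)}$. More than $\eps n^2$ arcs leave $B^{(j)}$, so more than $\eps n/2$ vertices are added. We therefore reach an $\eps$-closed set $B_i=B^{(j)}$ with $j\le L$. By induction on $j$, for each $z\in B^{(j)}$ the walks from $a_i$ to $z$ of length between $1$ and $j$ have total weight at least $(\eps/2)^j/n$. So by $(*)$ the routes at $T$ have total weight at least
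\[
\eps n^3\big((\eps/2)^L/n\big)^3=2c .
\]

Now fix the lengths of the three walks, with sum $\ell\le3L$. Among all $n^\ell$ sequences of $\ell$ vertices, a proportion of at most $3\ell(|S|+\ell)/n$ meet a triangle of $S\cup\{T\}$ or meet some triangle of $F$ twice. There are $L^3$ choices of lengths. Hence the routes which are not switchings avoiding $S$ have total weight at most $9L^4(\gamma n+3L)/n\le c$.
\end{claimproof}

In the other direction, suppose that $T$ and the resulting factor $F'$ are given, and again fix the three lengths. Then $(z_1,z_2,z_3)$ is one of the $6m=2n$ ordered triangles of $F'$, and there are at most $n^{\ell-3}$ choices for the other non-initial vertices. These choices determine the switching and the original factor $F$. So the switchings at $T$ which produce $F'$, taken over all $F$, have total weight at most $2L^3n^{-2}$.

Double counting now gives our key inequality. Suppose that $|S|\le\gamma n$ and $T\notin S$, and let $\cF$ be a family of factors of $K$ which all contain $S\cup\{T\}$. If a family $\cF'$ contains every factor obtained from a member of $\cF$ by a switching at $T$ avoiding $S$, then
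\begin{equation}\label{eq:key}
|\cF|\le\Lambda n^{-2}|\cF'| .
\end{equation}

\emph{Counting the factors of $G$.}
Let $\cF_i$ be the family of factors of $K$ in which each of $v_1,\dots,v_i$ is adjacent in $G$ to both its partners. Thus $\cF_0$ consists of the factors of $K$, and $\cF_n$ of the factors of $G$. By~\eqref{eq:partners}, a switching at the triangle containing $v_i$ takes a member of $\cF_{i-1}$ to a member of $\cF_i$. There are fewer than $n^2$ possibilities for this triangle. Applying~\eqref{eq:key} to each of them with $S=\emptyset$ gives $|\cF_{i-1}|\le\Lambda|\cF_i|$.

The template $K$ has at least $n!/3^n$ automorphisms, and a factor is fixed by only $6^mm!$ permutations of $V$. As $K$ has a factor and $n!/m!\ge m^{2m}$, we obtain
\begin{equation}\label{eq:count}
|\cF_n|\ge\Lambda^{-n}|\cF_0|\ge\Lambda^{-n}\frac{n!}{3^n6^mm!}\ge\Lambda^{-n}\Big(\frac n{40}\Big)^{2m}.
\end{equation}
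In particular, $G$ has a factor.

\emph{Spreadness.}
For a set $S$ of $s$ disjoint triangles of $G$, let $\cF(S)$ be the family of factors of $G$ that contain $S$. Suppose first that $s\le\gamma n$. By~\eqref{eq:partners}, switchings take factors of $G$ to factors of $G$. So~\eqref{eq:key} gives $|\cF(S)|\le\Lambda n^{-2}|\cF(S\setminus\{T\})|$ for each $T\in S$, and by induction
\[
|\cF(S)|/|\cF_n|\le(\Lambda/n^2)^s .
\]
Now suppose that $s>\gamma n$. Repeatedly choosing partners for the first uncovered vertex shows that $|\cF(S)|\le n^{2(m-s)}$. So~\eqref{eq:count} gives
\[
|\cF(S)|/|\cF_n|\le(40\Lambda)^nn^{-2s}\le\big((40\Lambda)^{1/\gamma}/n^2\big)^s.\qedhere
\]
\end{proof}

\section{Applying the Switching Lemma}\label{sec:cases}

\subsection{Case: No sparse set}\label{sec:nosparse}

Here the template is the complete graph, so a factor of $K$ is any partition of $V$ into triples. We verify $(*)$ by counting the non-neighbours of a vertex, one triple at a time.

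\begin{proof}[Proof of Proposition~\ref{prop:nosparse}]
If for some $\eps>0$ condition $(*)$ holds along a subsequence with $K=K_n$, then we are done by Lemma~\ref{lem:switch}. Otherwise there are a partition $F$ of $V$ into triples, a triple $a_1a_2a_3\in F$ and sets $B_i\supseteq N^+_F(a_i)$ such that $o(n^2)$ arcs of $D_F$ leave each $B_i$, and only $o(n^3)$ elements of $B_1\times B_2\times B_3$ form triangles. We derive a contradiction.

Call a set $B$ \emph{closed} if $|B|=\Omega(n)$ and $o(n^2)$ arcs leave $B$. At most $m/2$ triples of $F$ contain two or more non-neighbours of $a_i$, and every other triple contains an out-neighbour of $a_i$. So $|B_i|\ge m/2$, and the sets $B_i$ are closed.

Let $B$ be any closed set. Let $t_j=t_j(B)$ be the number of triples of $F$ with exactly $j$ vertices in $B$, and let $B^*$ be the union of the $t_3$ triples inside $B$. For $T\in F$ put
\[
f(T)=\begin{cases}0&\text{if }T\subseteq B,\\2&\text{if }T\cap B=\emptyset,\\1&\text{otherwise,}\end{cases}
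\qquad\text{so that}\qquad\sum_{T\in F}f(T)=m-t_3+t_0 .
\]
For almost every $v\in B$, only $o(n)$ triples contain an out-neighbour of $v$ outside $B$. For every other triple $T$, the definition of $D_F$ gives the following.
\begin{equation}\label{eq:local}
\begin{gathered}
\text{If $v$ has no non-neighbour in $T$, then $T\subseteq B$.}\\
\text{If $v$ has exactly one non-neighbour in $T$, then that vertex lies in $B$.}
\end{gathered}
\end{equation}
Hence $\ndeg(v;T)\ge f(T)$ for almost all $T$. Since $v$ has at most $m$ non-neighbours in total,
\begin{equation}\label{eq:core}
\ndeg(v;B^*)\le t_3-t_0+o(n)\quad\text{for almost all }v\in B .
\end{equation}
In particular $t_0\le t_3+o(n)$. Call $B$ \emph{tight} if $t_3-t_0=o(n)$. In that case $\sum_Tf(T)=m+o(n)$, so the same count shows that
\begin{equation}\label{eq:tight}
\text{almost every $v\in B$ satisfies $\ndeg(v;T)=f(T)$ for almost all $T\in F$.}
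\end{equation}

\begin{claim}\label{clm:closed}
Every closed set $B$ has $t_3=\Omega(n)$ and $|B|\ge m+\Omega(n)$.
\end{claim}

\begin{claimproof}
We have $|B|\ge m-t_0+2t_3\ge m+t_3-o(n)$, so it is enough to prove the first assertion. Suppose that $t_3=o(n)$ along a subsequence. Then $t_0=o(n)$ and $B$ is tight. By~\eqref{eq:tight} and~\eqref{eq:local}, almost every $v\in B$ has exactly one non-neighbour in almost every triple, and that non-neighbour lies in $B$. So $B$ is joined to $V\setminus B$.

If $t_1=o(n)$, then $|V\setminus B|=m+o(n)$. If $t_1=\Omega(n)$, let $Z$ consist of the $t_1$ vertices which are the only member of $B$ in their triple. Then $e(B,Z)=o(n^2)$, so some vertex of $Z$ has $|B|-o(n)$ non-neighbours, and hence $|B|=m+o(n)$. By Observation~\ref{obs:sparse}, one of $V\setminus B$ and $B$ is sparse, contrary to our assumption.
\end{claimproof}

By Claim~\ref{clm:closed}, two of $B_1,B_2,B_3$ share $\Omega(n)$ vertices, say $B_1$ and $B_2$. An intersection of closed sets is closed as long as it has size $\Omega(n)$. There are two possibilities.

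Suppose first that $B=B_1\cap B_2\cap B_3$ has size $\Omega(n)$. Then $t=t_3(B)=\Omega(n)$ by Claim~\ref{clm:closed}. The set $B^*$ has $3t$ vertices, and by~\eqref{eq:core} almost all of them have at most $t+o(n)$ non-neighbours in $B^*$. Choosing vertices one at a time, we find at least $3t\cdot2t\cdot t-o(n^3)=\Omega(n^3)$ ordered triangles in $B^*$, a contradiction.

Otherwise $B=B_1\cap B_2$ and $B'=B_3\setminus B$ are disjoint closed sets. A triple inside one of them misses the other, so
\[
t_3(B)\le t_0(B')\le t_3(B')+o(n)\le t_0(B)+o(n)\le t_3(B)+o(n).
\]
Thus both sets are tight. Again $t=t_3(B)=\Omega(n)$. By~\eqref{eq:core}, the set $B^*$ is joined to itself. By~\eqref{eq:tight} applied to $B'$, almost every vertex of $B'$ has exactly one neighbour in almost every triple inside $B$, and so has $t-o(n)$ neighbours in $B^*$. Therefore at least $t^2|B'|-o(n^3)=\Omega(n^3)$ elements of $B^*\times B^*\times B'$ form triangles, which is again a contradiction.
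\end{proof}

\subsection{Case: At least one sparse set}\label{sec:sparse}

Now $G$ is close to a subgraph of one of three graphs $K$. We greedily remove $o(n)$ triangles so that what remains of $K$ is a template and no exceptional vertex is left. Condition $(*)$ then holds already for the sets $N_F^+(a_i)$.

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Let $X$ be sparse and let $Y=V\setminus X$. Every vertex has at least $m-o(n)$ neighbours in $Y$.

\begin{claim}\label{clm:shapes}
Along a subsequence, one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item There is a constant $\alpha>0$ such that $e(P,Q)\ge\alpha n^2$ for all $P,Q\subseteq Y$ of size at least $m-\alpha n$.
\item $Y$ splits into sets $Y_1,Y_2$ of size $m+o(n)$ with $e(Y_1,Y_2)=o(n^2)$. Each $Y_i$ is joined to itself.
\item $Y$ splits into two sparse sets $Y_1,Y_2$.
\end{enumerate}
\end{claim}

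\begin{claimproof}
If (I) fails, there are $P,Q\subseteq Y$ of size $m+o(n)$ with $e(P,Q)=o(n^2)$. Put $Y_1=P$ and $Y_2=Y\setminus P$. If $|P\cap Q|=o(n)$, then $e(Y_1,Y_2)=o(n^2)$. Almost every vertex of $Y_i$ then has $m-o(n)$ non-neighbours in $Y_{3-i}$, and so $o(n)$ in $Y_i$. This is (II).

If $|P\cap Q|=\Omega(n)$, then some vertex of $P\cap Q$ has $o(n)$ neighbours in $P\cup Q$, so $|P\cup Q|\le m+o(n)$. Hence $P$ and $Q$ differ in $o(n)$ vertices, and $Y_1$ is sparse. By Observation~\ref{obs:sparse}, the set $Y_2$ is joined to both $X$ and $Y_1$, and is therefore sparse too. This is (III).
\end{claimproof}

The \emph{classes} are $X,Y$ in case (I), and $X,Y_1,Y_2$ in cases (II) and (III). The sparse classes are $X$ and, in case (III), also $Y_1$ and $Y_2$. Each sparse class is joined to its complement. Let $K$ be the complete graph on $V$ without the edges inside sparse classes and, in case (II), without the edges between $Y_1$ and $Y_2$. A triangle is \emph{good} if it lies in $G\cap K$ and has exactly one vertex in $X$. We may move $o(n)$ vertices between classes, and update $K$ accordingly, without affecting any of the above except the value of $\alpha$.

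\begin{claim}\label{clm:adjust}
By moving $o(n)$ vertices we can ensure that
\begin{enumerate}[label=\textup{(\roman*)}]
\item every vertex lies in $\Omega(n^2)$ good triangles, and
\item if a sparse class has more than $m$ vertices, then each of its vertices has at most $m/9$ neighbours inside it and at most $m/9$ non-neighbours outside it.
\end{enumerate}
\end{claim}

\begin{claimproof}
Replace each sparse class $Z$ by the set of all vertices with at most $m/10$ neighbours in $Z$. This changes $Z$ by $o(n)$ vertices. As no vertex has more than $m$ non-neighbours, the new sparse classes are disjoint and their vertices satisfy both bounds in (ii).

Each remaining vertex has at least $m/10-o(n)$ neighbours in every sparse class. In case (I), put it into $Y$. In case (II), put it into whichever of $Y_1,Y_2$ contains more of its neighbours, so that almost all vertices stay where they were. In case (III) only $o(n)$ vertices remain. Since $n=3m$, we can distribute them so that each class receiving one ends up with at most $m$ vertices. Now (ii) holds.

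We check (i). In case (III), each vertex has $\Omega(n)$ neighbours in both other classes, and these classes are joined. In cases (I) and (II), each vertex of $Y$ has $\Omega(n)$ neighbours in $X$ and in its own class, which are again joined. Finally, in these two cases each vertex of $X$ has at most $m/9$ non-neighbours in $Y$. Its neighbourhood in $Y$ thus induces a graph of minimum degree at least $8m/9-o(n)$. This graph has $\Omega(n^2)$ edges, and only $o(n^2)$ of them are missing from $K$.
\end{claimproof}

Call $U\subseteq V$ \emph{balanced} if $|U\cap Y|=2|U\cap X|$ and, in addition, $|U\cap Y_1|$ and $|U\cap Y_2|$ are even in case (II) and equal in case (III). If $U$ is balanced, then $K[U]$ is a template, and removing a good triangle from $U$ leaves a balanced set.

We now choose a random set $M$ of $o(n)$ disjoint triangles of $G$. Each triangle is picked uniformly from those of a specified kind that are disjoint from all earlier ones.

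\smallskip
\emph{Step 1: Balancing.}
For each sparse class $Z$ of size $m+k$ with $k>0$, we pick $k$ triangles which have two vertices in $Z$ and the third in another class, to be prescribed below. There are at most two such classes $Z$, and we begin with the one of smaller $k$. So while we treat $Z$, at most $3k$ of its vertices are in use. The graph $G[Z]$ has minimum degree at least $k$, and hence at least $km/2$ edges. By Claim~\ref{clm:adjust}(ii), at most $km/3$ of these meet a used vertex, and each edge has at least $m/2$ unused common neighbours in the prescribed class. So each of the $k$ triangles is picked from at least $km^2/12$ candidates.

In case (III), let $t$ be the total number of these triangles. This is the total excess of the classes over $m$, and so also their total deficit. We can therefore prescribe the third vertices so that each class of size $m-k'$ with $k'>0$ is missed by exactly $k'$ triangles, and each triangle misses such a class. Every class is then left with $m-t$ vertices.

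In cases (I) and (II), write $|X|=m+k$. If $k>0$, the third vertices are taken from $Y$. If $k<0$, we instead pick $|k|$ triangles, each inside $Y$ in case (I), and inside $Y_1$ or $Y_2$ in case (II). There are $\Omega(n^3)$ candidates each time: in case (I) every neighbourhood in $Y$ spans $\Omega(n^2)$ edges, and in case (II) each $Y_i$ is joined to itself. For every $k$, this leaves $m-|k|$ vertices in $X$ and twice as many in $Y$.

It remains to arrange the parities in case (II). Each triangle above takes an odd number of vertices from one of $Y_1,Y_2$ and none from the other, and we are free to prescribe which. So if $k\ne0$, we can leave an even number in $Y_1$, and hence also in $Y_2$. If $k=0$ and $|Y_1|,|Y_2|$ are odd, we pick one triangle that meets all three classes. To count the candidates, assume by symmetry that $|Y_1|\le m$. Each $y\in Y_1$ has fewer than $2m$ neighbours in $X\cup Y_1$, so it has a neighbour $y'\in Y_2$. By Claim~\ref{clm:adjust}(i), the vertex $y'$ has $\Omega(n)$ neighbours in $X$, while almost every $y$ is adjacent to almost all of $X$. So there are $\Omega(n^2)$ candidates.

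In all cases the set of uncovered vertices is now balanced.

\smallskip
\emph{Step 2: Covering exceptional vertices.}
There is a set $W$ of $o(n)$ vertices such that every $v\notin W$ is adjacent in $G$ to almost all of its neighbours in $K$. The one exception is that in case (I), for $v\in Y$, we claim only that $v$ is adjacent to almost all of $X$. For each $w\in W$ in turn, if $w$ is still uncovered, we pick a good triangle containing $w$. Only $o(n)$ vertices are in use, so by Claim~\ref{clm:adjust}(i) there are $\Omega(n^2)$ candidates.

This completes the choice of $M$. Fix a triangle $T$ and add up our bounds on the probability of picking it. Each oversized sparse class contributes at most $k\cdot12/(km^2)$. The triangles inside $Y$ contribute $o(n)\cdot O(n^{-3})$. The parity triangle and each vertex of $T\cap W$ contribute $O(n^{-2})$. So $M$ is $O(n^{-2})$-spread by Lemma~\ref{lem:greedy}(i).

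\smallskip
\emph{Step 3: Completing the factor.}
Condition on $M$, and let $U$ be the set of uncovered vertices. It is balanced, has size $n-o(n)$ and avoids $W$. From now on we restrict $G$, $K$ and the classes to $U$. We verify $(*)$ for the subgraph $G\cap K$ of the template $K$.

Let $F$ be a factor of $K$. The class $X$ is independent in $K$ and holds a third of the vertices, so each triangle of $F$ has exactly one vertex in $X$. We claim that, for every $a\in U$,
\begin{equation}\label{eq:out}
\text{$N_F^+(a)$ contains at least $m-o(n)$ vertices of the class of $a$.}
\end{equation}
Suppose first that we are in case (I) and $a\in Y$. Then $a$ has at least $m-o(n)$ neighbours $y\in Y$. For almost all of them, $a$ is also adjacent to the partner of $y$ in $X$, and so has an arc to the partner of $y$ in $Y$. This gives~\eqref{eq:out}. In every other situation, $a$ is adjacent in $G$ to almost all of its neighbours in $K$, so it has an arc to almost every vertex of its class.

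Now let $a_1a_2a_3\in F$ with $a_1\in X$, and let $R_i$ be the part of $N_F^+(a_i)$ in the class of $a_i$. By~\eqref{eq:out} there are $\Omega(n^2)$ edges of $G\cap K$ between $R_2$ and $R_3$. In case (I) this is the defining property, and in the other cases the classes of $a_2$ and $a_3$ are joined. The ends of each such edge are adjacent to almost all of $X\supseteq R_1$. So $\Omega(n^3)$ elements of $R_1\times R_2\times R_3$ form triangles of $G\cap K$, and $(*)$ holds with a constant $\eps>0$ that does not depend on $M$.

By Lemma~\ref{lem:switch}, a uniformly random factor $M'$ of $G\cap K$ on $U$ is $O(n^{-2})$-spread. By Lemma~\ref{lem:greedy}(ii), $M\cup M'$ is an $O(n^{-2})$-spread factor of the original graph.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\paragraph{The uniform distribution.}
Some clean-up is unavoidable, because a uniformly random factor of $G$ need not be $O(n^{-2})$-spread. Let $|X|=m$, and obtain $G$ from $K_n$ by deleting all edges inside $X$ except one edge $xx'$. There are $(2m)!/2^m$ factors avoiding $xx'$, and
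\[
2m\binom{2m-1}{3}\frac{(2m-4)!}{2^{m-2}}=\frac23\cdot\frac{(2m)!}{2^m}
\]
factors using it. So each of the $2m$ triangles on $xx'$ lies in a uniformly random factor with probability $1/(5m)$. This graph is far from minimal, which suggests a question.

\begin{prob}
Is a uniformly random triangle factor of every minimal graph $O(n^{-2})$-spread?
\end{prob}

\paragraph{Larger cliques.}
The theorem of Pham, Sah, Sawhney and Simkin~\cite{PSSS} holds for $K_r$-factors for every $r$, whereas we have treated only triangles. The double counting in Section~\ref{sec:switch} has a natural analogue with $r$ walks in place of three. However, more templates arise as $r$ grows, and we have not carried out the corresponding case analysis.

\end{document}
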